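\documentclass[10pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\dO}{\partial\Omega}
\newcommand{\dle}{\mathrel{\dot\le}}
\begin{document}

\title{What does the half-duplex constraint cost\\ in a relay network of arbitrary topology?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The diversity-multiplexing tradeoff (DMT) of half-duplex relay networks is known only for particular topologies. We determine it for every network of single-antenna relays with identically distributed Rayleigh links, over an initial range of multiplexing gains $r$. It is the smaller of the full-duplex DMT and a max-flow bound. To compute the latter, give the links at one relay capacity $(1-2r)/(1-r)$, give all other links capacity one, and minimize the maximum flow over the choice of relay. With receive channel state information (CSI), the formula holds for all $r\le 1/10$ in every network with bidirectional links, whatever its size. With global CSI it holds on the same range for every directed network. In a directed network with receive CSI only, it holds for $r\le 1/(4M(M+3))$, where $M$ is the size of a minimum cut. The optimal strategies are quantize-map-and-forward schemes with dynamic schedules. On these ranges, dynamic schedules are necessary whenever the half-duplex constraint costs any diversity, and sometimes even when it costs none.
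\end{abstract}

\section{Introduction}

The diversity-multiplexing tradeoff (DMT) \cite{ZT} describes how fast the error probability of a fading system can decay when its rate grows with the SNR. For full-duplex relay networks, the quantize-map-and-forward (QMF) strategy \cite{ADT} reduces the question to one about point-to-point channels: the DMT of the network is that of its worst cut.

No such reduction has been available for half-duplex relays. Each relay must divide its time between listening and transmitting, and the best division depends on the fading. A schedule that helps one cut hurts another, so the cuts cannot be analyzed separately. For a general network, the maximum diversity is known to equal the size $M$ of a minimum cut \cite{SBK1,OBK}. At positive multiplexing gains, the exact results we know of concern specific topologies:
\begin{itemize}
\item With $N$ relays and a direct link, the full-duplex bound is achieved by dynamic decode-and-forward (DDF) for $r\le 1/(N+1)$ \cite{AES}, and by static QMF for all $r$ if the relays do not interfere \cite{PAT}. Static schedules also achieve it for three or more parallel paths and for certain layered networks \cite{SBK2}. A single multi-antenna relay is treated in \cite{KV}.
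\item The two-hop line has DMT $1-\frac{r}{1-r}$, below the full-duplex bound, and DDF achieves it \cite{GKGP}.
\item Kolte, \"Ozg\"ur and Diggavi \cite{KOD} showed that two orthogonal two-hop paths have DMT $2-\frac r{1-r}$ for $r\le\frac12$. Neither DDF nor static QMF achieves this, and they introduced dynamic QMF for the purpose.
\end{itemize}
Our starting point is \cite{KOD}, which asks when dynamic strategies are necessary and leaves open both the DMT of general half-duplex networks and the schedules that achieve it.

We solve these two open problems for all topologies at low multiplexing gains. There turn out to be only two dominant outage events. In the first, a cut is too weak even for full-duplex relays. In the second, all links of a cut fail except those at one relay, and that relay does not have time both to receive and to forward the message. Interactions among the half-duplex constraints of different relays never produce a more likely event. The first event accounts for the networks above that meet the full-duplex bound, and the second for the term $\frac r{1-r}$ in the others.

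Our contributions are:
\begin{itemize}
\item the DMT of every bidirectional network for $r\le 1/10$ (Theorem~\ref{thm:1});
\item the same formula for every directed network, where a relay can learn only the channels upstream of it, on a range that depends on $M$ but not on the number of relays (Theorem~\ref{thm:2});
\item the strict suboptimality of all static schedules whenever the second event is dominant (Theorem~\ref{thm:3}).
\end{itemize}
We do not determine the DMT at larger multiplexing gains.

Section~\ref{sec:model} gives the model and Section~\ref{sec:main} the results. Section~\ref{sec:upper} proves the upper bounds, including the one for static schedules. Sections~\ref{sec:global} and~\ref{sec:local} construct the optimal schedules, and Section~\ref{sec:conc} concludes. One volume estimate is proved in the Appendix.

\section{Model and Preliminaries}\label{sec:model}

\subsection{Model}

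A network is a connected directed graph $(V,E)$ with $V=\cS\cup\cR\cup\cD$. Here $\cS$ is the set of antennas of the source, $\cD$ is the set of antennas of the destination, and $\cR$ is a set of single-antenna half-duplex relays. A link $e=(u,v)$ has tail $u$, head $v$ and gain $g_e=\sqrt\rho\,h_e$, where $h_e\sim\mathcal{CN}(0,1)$. Gains on different pairs of vertices are independent. Two opposite links may have independent or equal gains. A listening vertex receives the sum of the signals of its transmitting in-neighbors, multiplied by the gains, plus $\mathcal{CN}(0,1)$ noise. Each antenna has unit average power over a codeword.

As in \cite{KOD}, the gains are constant over a codeword, codewords may be arbitrarily long, the rate does not depend on the gains, and the gains are made available to the destination for decoding. All nodes know the graph. With \emph{receive CSI} a relay initially knows only the gains of its incoming links. With \emph{global CSI} all nodes know all gains. The network is \emph{bidirectional} if the opposite of every link is also a link, as in \cite{SBK2}.

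Diversity $d$ is achievable at multiplexing gain $r$ if there are codes of rate $(r+o(1))\log\rho$ with error probability $P_e\dle\rho^{-d}$, meaning $P_e\le\rho^{-d+o(1)}$. The supremum of such $d$ is denoted by $d^*(r)$ under receive CSI, by $d_G(r)$ under global CSI, and by $d_{FD}(r)$ for full-duplex relays. We write $d_{st}(r)$ when the listening times may not depend on the gains. Thus $d_{st}\le d^*\le d_G\le d_{FD}$.

\subsection{Preliminaries}

A \emph{cut} is a set $\Omega$ with $\cS\subseteq\Omega\subseteq V\setminus\cD$, and $\dO$ is the set of links leaving it. We assume $M=\min_\Omega|\dO|\ge1$. For a set $Y$ of links, the matrix $H_Y$ has a column for each tail and a row for each head, with entries $g_e$ for $e\in Y$ and zeros elsewhere. Rows and columns are both called \emph{lines}. Put
\[
f(H)=\log_\rho\det(I+HH^*),\qquad \alpha_e=\min\{1,f(g_e)\},\qquad x_e=1-\alpha_e,\qquad x(Y)=\sum_{e\in Y}x_e .
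\]
Direct integration gives
\begin{equation}\label{eq:link}
\PP(x_e\ge t)\le\rho^{-t},\qquad \EE\,\rho^{x_e}=O(\log\rho).
\end{equation}

Since $f$ is a mutual information with independent Gaussian inputs, it is monotone and submodular in the set of rows, and also in the set of columns. If a random set of lines is deleted, each line with probability at most $\tau$, the remaining submatrix $H[I,J]$ satisfies
\begin{equation}\label{eq:delete}
\EE f(H[I,J])\ge(1-2\tau)f(H).
\end{equation}
Indeed, the outputs in $I$ carry no more information about the inputs outside $J$ than all outputs do, so $f(H[I,J])\ge f(H[I,\cdot])+f(H[\cdot,J])-f(H)$. By the chain rule and submodularity, each of the first two terms has mean at least $(1-\tau)f(H)$.

A \emph{schedule} $\pi$ is a probability distribution on the joint listen/transmit states of the relays, realized by time sharing. Source antennas always transmit and destination antennas always listen. A link is \emph{active} when its tail transmits and its head listens. The \emph{value} $C_\pi(\Omega)$ of a cut is the mean of $f$ on the submatrix of $H_{\dO}$ formed by transmitting tails and listening heads. Let $C_\pi=\min_\Omega C_\pi(\Omega)$.

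We use the following results from \cite[Section VIII]{ADT} and \cite[Section VI]{OD}, which hold for all gains with a constant $\kappa$ depending only on $|V|$. QMF with schedule $\pi$ achieves the rate $C_\pi\log\rho-\kappa$, with random codebooks and relay maps drawn without reference to the gains. The cut-set bound is at most $C_\pi\log\rho+\kappa$ for codes that follow $\pi$, and at most $\max_\pi C_\pi\log\rho+\kappa$ for arbitrary codes. The same statements hold for full-duplex relays with all links active.

For an upper bound $d$ on the diversity, it therefore suffices, by Fano's inequality, to find an event of probability at least $\rho^{-d-o(1)}$, along a sequence of SNRs, on which the relevant cut-set value stays below a constant $r'<r$. For a lower bound $d$, it suffices to give a rule for choosing $\pi$ such that $C_\pi\ge r-o(1)$, uniformly outside an event of probability $\dle\rho^{-d}$. Averaging over the QMF ensemble and the gains then yields a code.

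Under receive CSI the relays must be able to carry out the rule. Call a link \emph{upstream} of $v$ if its head is $v$ or has a directed path to $v$. A rule is \emph{local} if the state of each relay is a function of a common time-sharing variable and of the gains upstream of that relay. Local rules can be implemented as follows. Except with probability $O(\rho^{-M})$, all links satisfy $\rho^{-M}\le|g_e|^2\le\rho^2$. The nodes round their incoming gains to Gaussian integers and flood these values through the network, transmitting one at a time. Doing so with error probability $\rho^{-M}$ takes a time that is independent of the codeword length, and hence costs no rate.

Rounding changes each value of $f$ by $O(1/\log\rho)$. This costs $o(1)$ in cut values and a constant factor in the probability estimates below, so we use the same notation for rounded and exact gains. In a bidirectional network every rule is local. Links into $\cS$ or out of $\cD$ leave no cut and are used only for this flooding, so we ignore them from now on.

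\section{Main Results}\label{sec:main}

For a cut $\Omega$, let $\Delta_\Omega$ be the largest number of links of $\dO$ that meet one relay (zero if none does), and let
\begin{equation}\label{eq:sigma}
\sigma_\Omega=\inf\Big\{\lambda:\ \int\det(I+HH^*)^{-\lambda}\,dH<\infty\Big\},
\end{equation}
where the Lebesgue integral is over complex matrices supported on $\dO$. This number is the slope of the point-to-point DMT of the cut: Lemma~\ref{lem:fd} shows that $d_{FD}(r)=\min_\Omega(|\dO|-\sigma_\Omega r)$ for $r\le1$.

For $r\le\frac12$ and a relay $v$, let $W_v(r)$ be the maximum flow from $\cS$ to $\cD$ when the links at $v$ have capacity $\frac{1-2r}{1-r}$ and all others have capacity $1$. Define
\[
\varphi(r)=\min\Big\{d_{FD}(r),\ \min_{v\in\cR}W_v(r)\Big\}.
\]
By the max-flow min-cut theorem,
\begin{equation}\label{eq:phi}
\varphi(r)=\min_\Omega\big(|\dO|-\lambda_\Omega r\big),\qquad \lambda_\Omega=\max\Big\{\sigma_\Omega,\frac{\Delta_\Omega}{1-r}\Big\}.
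\end{equation}

\begin{thm}\label{thm:1}
Let $0<r\le\frac1{10}$. Every network has $d_G(r)=\varphi(r)$, and every bidirectional network has $d^*(r)=\varphi(r)$. This tradeoff is achieved by dynamic QMF.
\end{thm}

On this range, then, the whole effect of the half-duplex constraint is found by one max-flow computation per relay. The next theorem removes the need for reverse links.

\begin{thm}\label{thm:2}
In every network, for $0<r\le\frac1{4M(M+3)}$,
\[
d^*(r)=\varphi(r)=M-\max\Big\{\sigma r,\ \Delta\,\frac r{1-r}\Big\},
\]
where $\sigma$ and $\Delta$ are the maxima of $\sigma_\Omega$ and $\Delta_\Omega$ over the minimum cuts. This tradeoff is achieved by dynamic QMF.
\end{thm}

In particular, half-duplex relays achieve the full-duplex DMT for all sufficiently small $r$ if and only if $\Delta<\sigma$. The triple $(M,\sigma,\Delta)$ equals $(2,2,1)$ for the single relay channel, $(1,1,1)$ for the line, and $(2,1,1)$ for the parallel network of \cite{KOD}, in agreement with the known tradeoffs.

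The slope $\sigma_\Omega$ is explicit in many cases. It equals $m+n-1$ if $\dO$ is a complete $m\times n$ bipartite graph \cite{ZT}. For a vertex-disjoint union it is the largest slope of a component, since the integral factors. If $\dO$ is a forest of maximum degree $k$, it equals $k$. Indeed, each minor of a forest has at most one term, and the forest is a union of $k$ matchings. Hence $\det(I+HH^*)^k\ge\prod_e(1+|g_e|^2)$ and $\sigma_\Omega\le k$. Lemma~\ref{lem:fd} gives the reverse inequality.

\begin{thm}\label{thm:3}
If $0<r<\frac12$ and $\min_vW_v(r)\le d_{FD}(r)$, then $d_{st}(r)<\varphi(r)$.
\end{thm}

Thus, on the ranges of Theorems~\ref{thm:1} and~\ref{thm:2}, a static schedule can be optimal only if it achieves the full-duplex DMT. Dynamic schedules may also be needed to reach that bound. Consider a two-antenna source and a two-antenna destination, each fully connected to two relays, with no other links. Here $\varphi(r)=d_{FD}(r)=4-3r$ for $r\le\frac1{10}$, whereas we show in Section~\ref{sec:upper} that $d_{st}(r)\le4-4r$.

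\section{Upper Bounds}\label{sec:upper}

\subsection{The full-duplex DMT}

\begin{lem}\label{lem:fd}
For $\lambda>\sigma_\Omega$ and $Y\subseteq\dO$, the integral in \eqref{eq:sigma} over matrices supported on $Y$ is finite. The number $\sigma_\Omega$ lies between the maximum degree of $\dO$ and $|\dO|$. For $0<r\le1$,
\[
d_{FD}(r)=\min_\Omega\big(|\dO|-\sigma_\Omega r\big).
\]
\end{lem}
\begin{proof}
Adding entries of modulus at most one changes the determinant by a bounded factor, so the first claim follows from Fubini's theorem. The function $(1+\|h\|^2)^{-\lambda}$ is integrable on $\mathbb C^k$ exactly when $\lambda>k$. Taking $Y$ to be a star gives the lower bound on $\sigma_\Omega$, and $\det(I+HH^*)\ge1+\|H\|_F^2$ gives the upper bound.

The density of $H_{\dO}$ is at most $\rho^{-|\dO|}$. For $\lambda>\sigma_\Omega$, Markov's inequality therefore gives $\PP(f(H_{\dO})<r)\dle\rho^{-|\dO|+\lambda r}$, which proves achievability. For $\lambda<\sigma_\Omega$, the set $\{\det(I+HH^*)\le T\}$ has volume at least $T^\lambda$ for arbitrarily large $T$, since otherwise the integral would converge for every exponent above $\lambda$. Take $T=\rho^{r'}$ with $0<r'<r$. On this set the density is at least a constant times $\rho^{-|\dO|}$, so $d_{FD}(r)\le|\dO|-\lambda r'$.
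\end{proof}

\subsection{The bound imposed by one relay}

Fix a cut $\Omega$ and a relay $v$ that meets $k\ge1$ links of $\dO$. We treat $v\in\Omega$. For $v\notin\Omega$, exchange listening with transmitting and use $\Omega\cup\{v\}$ in place of $\Omega\setminus\{v\}$.

\begin{lem}\label{lem:upper}
For $0<r\le\frac12$ we have $d_G(r)\le|\dO|-k\frac r{1-r}$. Consequently $d_G(r)\le\varphi(r)$.
\end{lem}
\begin{proof}
For $0<\beta<1$, consider the event that $|g_e|^2$ is at most $\rho^\beta$ on the $k$ links of $\dO$ at $v$, at most $1$ on the rest of $\dO$, and at most $\rho$ elsewhere. Its probability is at least a constant times $\rho^{-|\dO|+k\beta}$. If $v$ listens for a fraction $t$ of the time, then on this event
\begin{equation}\label{eq:twocuts}
C_\pi(\Omega)\le(1-t)\beta+o(1),\qquad C_\pi(\Omega\setminus\{v\})\le t+o(1).
\end{equation}
So $C_\pi\le\frac\beta{1+\beta}+o(1)$ for every $\pi$. Let $\beta$ increase to $\frac r{1-r}$.
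\end{proof}

\subsection{Static schedules}

\begin{proof}[Proof of Theorem~\ref{thm:3}]
Choose $\Omega$ and $v$ with $\varphi(r)=|\dO|-k\frac r{1-r}$. Here $k\ge1$, because $\varphi(r)<M$. Fix $t_0\in(r,\frac12)$. The listening fraction $t$ of $v$ now does not depend on the gains. If $t\ge t_0$, the first bound in \eqref{eq:twocuts} gives outage with exponent at most $|\dO|-k\frac r{1-t_0}$.

If $t<t_0$, let the links of $\dO$ not at $v$ have $|g_e|\le1$, and let the links from $\Omega$ into $v$ have $|g_e|^2\le\rho^\beta$ with $\beta<r/t_0$. Then the cut $\Omega\setminus\{v\}$ has value at most $t_0\beta+o(1)$. This gives outage with exponent at most $|\dO|-k+|E|(1-r/t_0)$. Since $\frac r{1-r}<1$, both exponents are less than $\varphi(r)$ when $t_0$ is close to $r$.
\end{proof}

In the example following Theorem~\ref{thm:3}, a given relay either listens or transmits for at least half of the time. In each case there is a cut of four links in which its two links are active for at most half of the time. The first bound in \eqref{eq:twocuts}, with $\beta$ increasing to $2r$, gives $d_{st}(r)\le4-4r$.

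\section{Bidirectional Networks and Global CSI}\label{sec:global}

We prove Theorem~\ref{thm:1} in four steps. The first two show that a realization which threatens outage has a bottleneck of a specific form. The last two construct a schedule around it. Throughout, $r\le\frac1{10}$ and $\eta>0$ is arbitrary.

\subsection{The excluded realizations}

For $Y\subseteq\dO$, let $\cR_Y$ be the set of relays that meet $Y$, and let $k_v$ be the number of links of $Y$ at $v$. Each $v\in\cR_Y$ has one line in $H_Y$. For $p\in[0,\infty)^{\cR_Y}$, let $H_Y^p$ be $H_Y$ with the line of each $v$ multiplied by $\rho^{-p_v/2}$.

\begin{lem}\label{lem:good}
Outside an event of probability $\dle\rho^{-\varphi(r)+\eta r}$, all gains satisfy $|g_e|^2\le\rho^{1.1}$, and
\begin{equation}\label{eq:good}
|Y|+x(Z\setminus Y)-(\sigma_\Omega+\eta)f(H_Y^p)-\sum_{v\in\cR_Y}k_vp_v<\varphi(r)-\eta r
\end{equation}
for every cut $\Omega$, every $Y\subseteq\dO$, every set of links $Z\supseteq Y$ containing no two opposite links, and every $p\in[0,1]^{\cR_Y}$.
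\end{lem}
\begin{proof}
The first condition fails with probability at most $|E|\exp(-\rho^{0.1})$. Fix $\Omega,Y,Z,p$, and let $L$ be the left side of \eqref{eq:good}. The gains on $Z$ are independent, and $H_Y^p$ has density at most $\rho^{-|Y|+\sum k_vp_v}$. By \eqref{eq:link} and Lemma~\ref{lem:fd}, $\EE\rho^L\le(\log\rho)^{O(1)}$ uniformly in $p$. Moreover, $L$ is Lipschitz in $p$ with a constant independent of $\rho$. Apply Markov's inequality, and take a union bound over $\Omega,Y,Z$ and a grid of mesh $1/\log\rho$ for $p$.
\end{proof}

Fix a realization outside this event. It remains to find a schedule with $C_\pi\ge r-o(1)$. If some path from $\cS$ to $\cD$ has $\alpha_e\ge2r$ on every link, we activate its odd and even links alternately, and every cut has value at least $r$. We assume from now on that there is no such path.

\subsection{Locating the bottleneck}

Call a link \emph{strong} if $\alpha_e\ge1-2r$, so that $\alpha_e\ge0.8$. A strong path is a path of strong links. Let $A\supseteq\cS$ be the set of vertices reachable from $\cS$ by strong paths, and let $B\supseteq\cD$ be the set of vertices that have a strong path to $\cD$. By our assumption, $A$ and $B$ are disjoint, and every link from $A$ to $B$ has $\alpha_e<2r$.

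\begin{lem}\label{lem:bottleneck}
There are a cut $\Omega$ and numbers $\delta_v\ge0$ for $v\in\cR_Y$, where $Y$ is the set of all links from $A\cap\Omega$ to $B\setminus\Omega$, with the following properties.
\begin{itemize}
\item[(a)] For $v\in\cR_Y\cap A$ there are $\min\{k_v,2\}$ simple paths $P$ from $\cS$ to $v$, with distinct last links and with $x(P)\le\delta_v$. For $v\in\cR_Y\cap B$ the same holds for paths from $v$ to $\cD$ with distinct first links.
\item[(b)] Let $\tau_v\in[0,\frac12]$ for $v\in\cR_Y$. Suppose that for each $v$, either $\tau_v\le r+\delta_v$, or $k_v=1$ and $\sigma_\Omega\ge2$. Then
\begin{equation}\label{eq:dual}
f(H_Y^p)+\sum_{v\in\cR_Y}(1-\tau_v)p_v\ge r\qquad\text{for all }p\ge0.
\end{equation}
\end{itemize}
\end{lem}
\begin{proof}
Give each link from $A$ to $B$ capacity $c_e=x_e>0.8$, and every other link capacity $c_e=1$. Let $\Omega$ be a cut of minimum capacity. Take a maximum flow without directed cycles, let $Z$ be its support, and decompose it into simple paths $P$ carrying amounts $\mu_P$. The links of $\dO$ are saturated, and each path uses exactly one of them.

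Put $\ell(P)=\sum_{e\in P}x_e/c_e$. We claim that $\ell(P)\ge1$. The path has a link $e$ with $x_e>1-2r$. If $e$ goes from $A$ to $B$, it contributes $1$. Otherwise its tail is outside $A$ or its head is outside $B$. Then $P$ has a second link that is not strong, and the two together contribute more than $1$.

For $v\in\cR_Y\cap A$, consider the paths that cross $\Omega$ by a link of $Y$ at $v$. Let $P_v$ be the part of such a path before $v$, and put $z_v=\sum_P\mu_Px(P_v)$. For $v\in\cR_Y\cap B$, use the part after $v$. A link of $Y$ contributes exactly $1$ to $\ell(P)$, and all capacities are at most one. Therefore
\[
x(Z)\ge\sum_P\mu_P\ell(P)\ge\sum_P\mu_P+\sum_vz_v=|\dO|-|Y|+x(Y)+\sum_vz_v .
\]
Substituting in \eqref{eq:good} and using $\varphi(r)\le|\dO|-\lambda_\Omega r$, we obtain
\begin{equation}\label{eq:budget}
(\lambda_\Omega+\eta)r<(\sigma_\Omega+\eta)f(H_Y^p)+\sum_v(k_vp_v-z_v),\qquad p\in[0,1]^{\cR_Y}.
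\end{equation}

Set $\delta_v=4z_v/k_v$. The paths used to define $z_v$ carry at least $0.8k_v$, and those with $x(P_v)>\delta_v$ carry at most $k_v/4$. The others carry at least $0.55k_v$. If $k_v\ge2$, this exceeds the capacity of any one link. This proves (a).

In (b) we may assume that every $p_v\le2r$, since otherwise the sum alone exceeds $r$. By \eqref{eq:budget}, it suffices to show that $k_vp_v-z_v\le\lambda_\Omega(1-\tau_v)p_v$. This is clear if $k_v=1$ and $\sigma_\Omega\ge2$. If $\tau_v\le r+\delta_v$, then $\lambda_\Omega\ge k_v/(1-r)$ and $p_v/(1-r)\le\frac14$ give
\[
\lambda_\Omega(1-\tau_v)p_v\ge k_vp_v-\frac{k_v\delta_vp_v}{1-r}\ge k_vp_v-z_v.\qedhere
\]
\end{proof}

In the schedules below, relays in $A$ normally transmit and relays in $B$ normally listen. A relay \emph{pauses} when it does the opposite. The states of the other relays do not matter. The matrix $H_Y$ is a submatrix of the matrix of every cut that separates $A$ from $B$.

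\subsection{Bottlenecks that are matchings}

\begin{lem}\label{lem:matching}
If $\sigma_\Omega<2$, some schedule has $C_\pi\ge r-o(1)$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:fd}, $Y$ is a matching. For a relay $v\in A$, let $b_v\ge0.8$ be the maximum, over paths from $\cS$ to $v$, of the smallest $\alpha_e$ on the path. A widest-path forest spans $A$, is rooted in $\cS$, and enters each relay $v$ by a link with $\alpha_e\ge b_v$. Define $b_v$ and a forest on $B$ symmetrically. Put $\tau_v=r/b_v\le\frac18$, and put $\tau_v=0$ on $\cS\cup\cD$. For $v\in\cR_Y$, Lemma~\ref{lem:bottleneck}(a) gives $\tau_v-r=\tau_v(1-b_v)\le\delta_v$.

Label each relay in $A\cup B$ by two bits. The first is the depth parity of the relay or of its partner in $Y$, whichever lies in $A$. The second is the depth parity of whichever lies in $B$. A missing partner contributes $0$. Partners get the same label, and a parent and child get different labels. Divide time into four equal slots, one for each label, and let $v$ pause for the first $\tau_v$ units of its slot.

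The forest link between a relay $v$ and its parent is active throughout the pause of $v$. A cut that does not separate $A$ from $B$ contains such a link, so its value is at least $\tau_vb_v=r$. A cut that separates them has value at least
\[
\sum_{e=(u,w)\in Y}(1-\max\{\tau_u,\tau_w\})\,\alpha_e .
\]
For each $e\in Y$ that meets a relay, set $p_v=\alpha_e$ at an endpoint with the larger $\tau_v$, and set all other $p_v$ to zero. The entries of $H_Y^p$ on these links have modulus at most one, so \eqref{eq:dual} shows that the displayed sum is at least $r-o(1)$.
\end{proof}

\subsection{General bottlenecks}

Now let $\sigma_\Omega\ge2$. Call a relay \emph{tight} if it lies in $\cR_Y$ and has $k_v\ge2$ and $\delta_v\le2r$. For the relays in $A\cup B$, set
\[
\tau_v=\begin{cases}r/(1-\delta_v)&\text{if $v$ is tight},\\ 3r/2&\text{otherwise.}\end{cases}
\]
Then $r\le\tau_v\le0.15$, and $\tau_v\le\frac18$ for tight relays. The hypothesis of Lemma~\ref{lem:bottleneck}(b) holds.

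We first arrange the pauses so that the bottleneck carries rate $r$. The construction uses a determinantal distribution \cite{Lyons} with weights tuned by convex duality, an idea familiar from maximum-entropy rounding \cite{AGMOS}.

\begin{lem}\label{lem:dpp}
There is a schedule with the following properties. Each relay $v\in A\cup B$ pauses with probability $\tau_v$. Two distinct relays $u,v$, both in $A$ or both in $B$, pause together with probability at most $\tau_u\tau_v$. Every cut that separates $A$ from $B$ has value at least $r-o(1)$.
\end{lem}
\begin{proof}
Let $p\ge0$ minimize the left side of \eqref{eq:dual}. Let $Q$ range over the square submatrices of $H_Y$, including the empty one with determinant $1$, and let $p(Q)$ be the sum of $p_v$ over the relay lines of $Q$. By the Cauchy--Binet formula,
\[
\PP(Q)=|\det Q|^2\,\rho^{-p(Q)-f(H_Y^p)}
\]
is a probability distribution, and $\partial f(H_Y^p)/\partial p_v=-\PP(v\in Q)$. Optimality of $p$ gives $\PP(v\in Q)\le1-\tau_v$, with equality if $p_v>0$. The entropy of $Q$ is bounded independently of $\rho$, so
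\begin{equation}\label{eq:entropy}
\EE\log_\rho|\det Q|^2=f(H_Y^p)+\sum_v(1-\tau_v)p_v-o(1)\ge r-o(1).
\end{equation}

The probability that $Q$ has a given row set is proportional to the corresponding principal minor of $G=H_Y^p(H_Y^p)^*$. The row set is therefore determinantal, with Hermitian kernel $K=G(I+G)^{-1}$. For two rows,
\[
\PP(u,v\in Q)=K_{uu}K_{vv}-|K_{uv}|^2\le\PP(u\in Q)\PP(v\in Q).
\]
The complementary events are then negatively correlated as well. The same holds for columns.

Draw $Q$, and let each relay $v\notin Q$ pause with probability $\tau_v/\PP(v\notin Q)$, using independent coins. Relays outside $\cR_Y$ never belong to $Q$. The first two properties follow. No line of $Q$ pauses, so \eqref{eq:entropy} gives the third.
\end{proof}

This schedule does not yet serve the other cuts. A tight relay that must carry the whole message has no time to spare, and its in-neighbors may pause while it listens. We repair this using the dominators \cite{LT} of the graph of strong links.

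\begin{lem}\label{lem:repair}
Some pauses in Lemma~\ref{lem:dpp} can be cancelled so that $C_\pi\ge r-o(1)$.
\end{lem}
\begin{proof}
We describe the changes in $A$. The same changes are made in $B$, with directions reversed and rows in place of columns.

\emph{Heavy relays.} For a relay $v\in A$, let $T(v)$ be the set of $u\in A$ such that every strong path from $\cS$ to $u$ contains $v$. In particular $v\in T(v)$. Call $v$ \emph{heavy} if deleting the columns in $T(v)$ from $H_Y$ leaves a matrix with $f<r/2$.

Taking $p=0$ in \eqref{eq:dual} gives $f(H_Y)\ge r$. By subadditivity, any two heavy relays $v,v'$ have a common vertex $u\in T(v)\cap T(v')$. Suppose $v$ precedes $v'$ on a simple strong path to $u$. Then $v'\in T(v)$, since otherwise we could reach $v'$, and then $u$, without passing through $v$. Hence the heavy relays are totally ordered by the relation $v'\in T(v)$.

\emph{Helpers.} Let $v$ be tight. The two paths in Lemma~\ref{lem:bottleneck}(a) are strong and simple. They give distinct in-neighbors $u,u'\in A\setminus T(v)$ whose links to $v$ have $\alpha_e\ge1-\delta_v$.

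If $v$ is also heavy, then $u$ and $u'$ are not both heavy. Otherwise the total order would give, say, $u'\in T(u)$ and $v\in T(u')$. The path ending in $(u,v)$ would then visit $u'$, and would visit $u$ both before and after $u'$, contradicting simplicity. Choose one of $u,u'$ that is not heavy (it may be a source antenna), and call it the \emph{helper} of $v$.

Distinct heavy tight relays have distinct helpers. Indeed, if $v'\in T(v)\setminus\{v\}$, the helper of $v'$ lies in $T(v)$, while the helper of $v$ does not.

Cancel the pause of each helper whenever the relay it helps pauses. Heavy relays keep all their pauses. By Lemma~\ref{lem:dpp}, a link from a vertex of $A$ to a relay $v\in A$ is now active with probability at least
\begin{equation}\label{eq:active}
0.7\,\tau_v\ \text{ in general},\qquad 0.85\,\tau_v\ \text{ if $v$ is heavy},\qquad \tau_v\ \text{ if its tail is the helper of $v$}.
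\end{equation}

\emph{Cut values.} Let $\Omega'$ be any cut. An \emph{entry} is a relay in $A\setminus\Omega'$ with a strong link from $A\cap\Omega'$. An \emph{exit} is a relay in $B\cap\Omega'$ with a strong link to $B\setminus\Omega'$. Up to the symmetry between $A$ and $B$, there are four cases.

\emph{Case (i): no entry and no exit.} The cut separates $A$ from $B$. Since no line of $Q$ pauses, \eqref{eq:entropy} still applies.

\emph{Case (ii): two entries $v,v'$.} At least one of their strong links is active with probability at least
\[
0.7(\tau_v+\tau_{v'})-\tau_v\tau_{v'}\ge0.625(\tau_v+\tau_{v'})\ge1.25\,r.
\]
The value is at least $0.8\cdot1.25\,r=r$.

\emph{Case (iii): an entry and an exit.} Let the strong links be $(u,v)$ in $A$ and $(w,w')$ in $B$. When one of them is active, $f\ge0.8$. When both are active, consider the submatrix with columns $u,w$ and rows $v,w'$. The product of its two strong entries has squared modulus at least $(\rho^{0.8}-1)^2$. The product of the other two has squared modulus at most $\rho^{0.2}\rho^{1.1}$, because $u\in A$ and $w'\in B$. So $f\ge1.6-o(1)$ in this state. The value is at least $2\cdot0.8\cdot0.7\,r-o(1)\ge r-o(1)$.

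\emph{Case (iv): exactly one entry $v$ and no exit.} Here $A\setminus T(v)\subseteq\Omega'$ and $B\cap\Omega'=\emptyset$. If $v$ is heavy and tight, the link from its helper gives value at least $\tau_v(1-\delta_v)=r$. If $v$ is heavy and not tight, the value is at least $0.8\cdot0.85\cdot1.5\,r>r$.

Suppose $v$ is not heavy. Choose a strong link $e$ from $A\cap\Omega'$ to $v$, with $\alpha_e\ge1-\delta_v$ if $v$ is tight. Whether or not $v$ is tight, $\tau_v(\alpha_e-r/2)\ge\frac{15}{16}r$. Let $a\in[0.7\tau_v,\tau_v]$ be the probability that $e$ is active.

The columns of $H_Y$ outside $T(v)$ form a submatrix $H'$ of the cut with $f(H')\ge r/2$. By \eqref{eq:delete}, the states in which $e$ is inactive contribute at least $(0.7-a)f(H')$. The value is therefore at least
\[
a\alpha_e+(0.7-a)\frac r2=a\Big(\alpha_e-\frac r2\Big)+0.35\,r\ge\Big(0.7\cdot\frac{15}{16}+0.35\Big)r>r.\qedhere
\]
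\end{proof}

All $o(1)$ terms above are uniform in the realization. Lemmas~\ref{lem:good}, \ref{lem:matching} and~\ref{lem:repair} give $d_G(r)\ge\varphi(r)-\eta r$, and the same bound for $d^*(r)$ in a bidirectional network. Letting $\eta\to0$ and using Lemma~\ref{lem:upper} proves Theorem~\ref{thm:1}.

\section{Directed Networks with Receive CSI}\label{sec:local}

We now prove Theorem~\ref{thm:2}. A relay can no longer locate the bottleneck, so we reserve time slots in advance that suit all minimum cuts at once. The assumption on $r$ gives
\[
Mr\le\tfrac1{16},\qquad 4M(M+1)r\le1 .
\]
A cut with more than $M$ links has $|\dO|-\lambda_\Omega r\ge(M+1)(1-2r)\ge M$. Hence $\varphi(r)=M-\lambda^*r$, where $\lambda^*=\max\{\sigma,\Delta/(1-r)\}<2M$. Fix $\lambda\in(\lambda^*,2M]$. We give a local rule that achieves diversity $M-\lambda r$.

\subsection{Reserving slots}

By Menger's theorem there are $M$ link-disjoint paths from $\cS$ to $\cD$. After removing cycles, we may assume that their union $\cP$ is acyclic. Each path leaves each minimum cut exactly once and never re-enters it, and every link of a minimum cut lies in $\cP$. Write $u\prec v$ if $u\ne v$ and $\cP$ contains a path from $u$ to $v$.

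\begin{lem}\label{lem:slots}
There are two disjoint families of disjoint time slots of length $2r$, and an assignment to each relay of $\cP$ of a \emph{listening slot} from the first family and a \emph{transmit slot} from the second, with the following properties. Relays that are adjacent in $\cP$, or incomparable under $\prec$, differ in both slots. Distinct tails of a minimum cut have different listening slots. Distinct heads of a minimum cut have different transmit slots.
\end{lem}
\begin{proof}
Index the listening slots by $\{1,\dots,M\}\times\{0,\dots,M\}$. The first index of $v$ names one of the $M$ paths through $v$. This distinguishes incomparable relays.

Each of the $M$ paths leaves the set $U_v=\{u:u\prec v\}$ at most once. So at most $M$ relays are tails of links of $\cP$ leaving $U_v$. Proceeding in topological order, choose the second index of $v$ to differ from theirs. These relays include all relay in-neighbors of $v$ in $\cP$. They also include every relay $u\prec v$ that is a tail of a minimum cut $\Omega\ni v$, because $U_v\subseteq\Omega$.

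Transmit slots are assigned symmetrically. The total length is $2M(M+1)\cdot2r\le1$.
\end{proof}

\subsection{The local rule}

Call the network a \emph{matching network} if all its minimum cuts are matchings and $\Delta=1$. Define
\[
F(H)=\begin{cases}(1-r)f(H)&\text{in a matching network},\\[1mm] f(H)-r\sum_v\big(f(H)-f(H\setminus v)\big)&\text{otherwise,}\end{cases}
\]
where $v$ runs over the relay lines of $H$, and $H\setminus v$ is $H$ with that line deleted. The second expression is the time average of $f$ when the relays pause one after another, each for time $r$. A minimum cut has at most $2M$ lines. On its submatrices, $F$ is therefore monotone and subadditive in the set of rows, and $\frac78f\le F\le f$.

Each relay takes one of three roles. The durations used in the first two adapt the DDF rule of \cite{AES} and the dynamic QMF rule of \cite{KOD}, respectively.
\begin{itemize}
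\item A relay $v$ of $\cP$ is a \emph{feeder} if some path in $\cP$ from $\cS$ to $v$ has all $\alpha_e\ge\frac34$. Let $b_v$ be the maximum of $\min_e\alpha_e$ over such paths. The relay listens for the first $\tau_v=r/b_v$ units of its listening slot, and transmits at all other times.
\item A relay $v$ of $\cP$ is a \emph{collector} if no path in the whole network from $\cS$ to $v$ has all $\alpha_e\ge4r$. Let $H_v$ be the matrix of the links of $\cP$ that have $\alpha_e<4r$ and head $\preceq v$. The relay transmits for the first
\[
\tau_v=\min\big\{2r,\ \max\{r,F(H_v)\}\big\}
\]
units of its transmit slot, and listens at all other times. There is one exception. In a matching network, a collector entered by a link of $\cP$ with $\alpha_e<4r$ from a relay $u$ uses the listening slot of $u$ instead (of any such $u$, if there are several).
\item Every other relay listens or transmits according to an independent fair coin.
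\end{itemize}
This rule is local. We call the interval of length $\tau_v$ the \emph{window} of $v$.

\subsection{Outage analysis}

The main estimate is that the pauses of all the relays on a minimum cut cost no more than Lemma~\ref{lem:upper} charges for one.

\begin{lem}\label{lem:volume}
Every minimum cut satisfies $\EE\,\rho^{-\lambda F(H_{\dO})}\dle\rho^{-M}$.
\end{lem}
\begin{proof}
See the Appendix.
\end{proof}

By \eqref{eq:link}, Lemma~\ref{lem:volume} and Markov's inequality, the following hold outside an event of probability $\dle\rho^{-M+\lambda r}$:
\begin{itemize}
\item[(E1)] Every cut with more than $M$ links has a link with $\alpha_e\ge4r$.
\item[(E2)] $x(\cP)<M$.
\item[(E3)] Every minimum cut satisfies $\lambda F(H_{\dO})\ge\lambda r+x(\cP\setminus\dO)$.
\end{itemize}
For (E1) we used $(M+1)(1-4r)\ge M$. The gains on $\cP$ are independent because $\cP$ is acyclic.

\begin{lem}\label{lem:local}
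Under (E1)--(E3), the local rule gives $C_\pi\ge r$.
\end{lem}
\begin{proof}
Let $\Omega'$ be any cut. If some feeder lies outside $\Omega'$, take a $\prec$-minimal such feeder $v$. Its predecessor on a best path is a source antenna or a feeder, so it lies in $\Omega'$. By Lemma~\ref{lem:slots} it transmits throughout the window of $v$, and the value is at least $\tau_vb_v=r$. We may thus assume that $\Omega'$ contains all feeders.

Suppose some path from $\cS$ to $\cD$ has all $\alpha_e\ge4r$. It contains no collector. Take a link of this path that leaves $\Omega'$. Its tail transmits at least half of the time, and its head is a destination antenna or tosses a coin. The link is active at least a quarter of the time, so the value is at least $r$.

Otherwise, the vertices reachable from $\cS$ by links with $\alpha_e\ge4r$ form a cut $\Omega$. It is a minimum cut by (E1). Put
\[
H=H_{\dO},\qquad z=x(\cP\setminus\dO),\qquad s=F(H)-r .
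\]
Conditions (E2) and (E3) give
\begin{equation}\label{eq:slack}
z<4Mr\le\tfrac14,\qquad 0\le z\le2Ms .
\end{equation}
Every link of $\cP\setminus\dO$ has $\alpha_e\ge1-z$. So the relays of $\cP$ in $\Omega$ are feeders with $b_v\ge1-z$. The other relays of $\cP$ are collectors, and $H_v$ consists of the rows of $H$ with heads $\preceq v$. Every window satisfies
\begin{equation}\label{eq:window}
r\le\tau_v\le r+\min\{r,s\}.
\end{equation}
For collectors this follows from $F(H_v)\le F(H)$. For feeders it follows from $\tau_v-r\le\frac43rz$ and \eqref{eq:slack}. Collectors that are adjacent in $\cP$ or incomparable use different slots. This remains true in a matching network, because distinct heads borrow the slots of distinct tails of $\dO$.

Let $T$ be the set of collectors in $\Omega'$. If $v$ is a $\prec$-maximal element of $T$, any link of $\cP$ out of $v$ leaves $\Omega'$ and is active throughout the window of $v$. That window contributes at least $(1-z)\tau_v$ to the value.

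\emph{Case (i): $T$ is empty.} Then $H$ is a submatrix of the cut $\Omega'$. If all windows had length $r$, the time average of $f$ on the active part of $H$ would be at least $F(H)$. This is because the windows at the two ends of a link coincide in a matching network, while in any other network the windows of the endpoints of $\dO$ are pairwise disjoint. By \eqref{eq:window}, lengthening the windows loses at most
\[
2M\min\{r,s\}f(H)\le2M\min\{r,s\}\cdot\tfrac87(r+s)\le\tfrac{32}7Mrs\le s .
\]
The value is at least $F(H)-s=r$.

\emph{Case (ii): $T$ has at least two maximal elements.} They are incomparable, so their windows are disjoint. The value is at least $2(1-z)r\ge r$.

\emph{Case (iii): $T$ has exactly one maximal element $v$.} If $F(H_v)\ge2r$, the window of $v$ contributes at least $2(1-z)r\ge r$. Otherwise it contributes at least
\[
(1-z)\max\{r,F(H_v)\}\ge r-rz+\tfrac12\big(F(H_v)-r\big).
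\]
Let $H'$ consist of the rows of $H$ that are not in $H_v$. Their heads are not in $T$, so $H'$ is a submatrix of the cut $\Omega'$. The windows of $v$ and of the endpoints of $\dO$ occupy at most $(2M+1)2r\le\frac12$ of the time. In the remaining time all of $H'$ is active, which contributes at least
\[
\tfrac12f(H')\ge\tfrac12F(H')\ge\tfrac12\big(F(H)-F(H_v)\big).
\]
The total is at least $r-rz+s/2$, and this is at least $r$ by \eqref{eq:slack}.
\end{proof}

Letting $\lambda$ decrease to $\lambda^*$ and using Lemma~\ref{lem:upper} proves Theorem~\ref{thm:2}.

\section{Concluding Remarks}\label{sec:conc}

At low multiplexing gains, the DMT of a half-duplex network of any topology is set by its worst cut and its worst single relay. Dynamic QMF achieves it with receive CSI. Whenever the relay bound is the binding one, no static schedule does.

We have not tried to optimize the constant $1/10$ in Theorem~\ref{thm:1}. The formula cannot hold beyond $r=\frac12$, where the parallel network of \cite{KOD} has DMT $2(1-r)>2-\frac r{1-r}$. We do not know whether it holds up to $\frac12$ under global CSI, nor how far the range of Theorem~\ref{thm:2} can be enlarged. Relays with several antennas and links with unequal SNR exponents are also outside our results. In those models the time a relay needs depends on which of its links it uses, and the bound of Lemma~\ref{lem:upper} would have to be replaced.

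\appendices
\section{Proof of Lemma~\ref{lem:volume}}

The density of $H=H_{\dO}$ is at most $\rho^{-M}$. In a matching network, the lemma follows from \eqref{eq:sigma} and $\lambda(1-r)>1=\sigma_\Omega$. If $H$ has no relay lines, it follows from $\lambda>\sigma_\Omega$. In the remaining case $H$ has $n\ge1$ relay lines and some minimum cut is not a matching. Then $\lambda>2$ and $nr\le\frac18$, so
\begin{equation}\label{eq:three}
\lambda(1-nr)>1,\qquad\lambda(1-r)>\Delta_\Omega,\qquad\lambda>\sigma_\Omega .
\end{equation}

Let $D=\det(I+HH^*)$. Let $D_v$ and $D_{uv}$ be the same determinant after deleting one or two relay lines. Then
\[
\Phi:=\rho^{F(H)}=D^{1-nr}\prod_vD_v^{\,r}.
\]
We will show that, as $K\to\infty$,
\begin{equation}\label{eq:J}
J(K):=\int_{D\le e^K}\Phi^{-\lambda}\,dH\le K^{O(1)}.
\end{equation}
This proves the lemma on taking $K=M\ln\rho$, since $\Phi^{-\lambda}\le D^{-1}\le\rho^{-M}$ outside the domain of integration.

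Partition the domain according to the integers $j=\lfloor\ln D\rfloor$, $j_v=\lfloor\ln D_v\rfloor$ and $j_{uv}=\lfloor\ln D_{uv}\rfloor$, which all lie in $[0,K]$. There are $K^{O(1)}$ cells. Let $U$ be the cell that contributes most to $J(K)$, and put $L=(1-nr)j+r\sum_vj_v$ for this cell. Then $J(K)\le K^{O(1)}\operatorname{vol}(U)e^{-\lambda L}$. If a set $U'\subseteq\{D\le e^K\}$ has volume at least $e^{-a}\operatorname{vol}(U)$, and $\ln\Phi\le L-b$ on $U'$, then comparing its contribution with $J(K)$ gives
\begin{equation}\label{eq:compare}
\lambda b-a\le O(\ln K).
\end{equation}
Each of the following three steps uses one inequality in \eqref{eq:three}.

\emph{Step 1: for distinct relay lines $u,w$, the number $\omega=j+j_{uw}-j_u-j_w$ is at most $O(\ln K)$.}

For two rows or two columns, submodularity gives $DD_{uw}\le D_uD_w$, so $\omega\le2$. Let $u$ be a column and $w$ a row, and suppose $\omega\ge3$. Fix the other rows $H'$ so that the corresponding section of $U$ is nonempty, and let $h$ denote row $w$. With $G=I+H'^*H'$ we have $D=D_w(1+hG^{-1}h^*)$. The block inverse formula writes $G^{-1}$ as a positive rank-one matrix plus the inverse of $G$ with index $u$ deleted, padded with zeros. It follows that
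\begin{equation}\label{eq:rankone}
D=\frac{D_w}{D_{uw}}\,D_u+|\Lambda(h)|^2
\end{equation}
for a complex linear functional $\Lambda$.

Let $\mathcal K$ be the set of rows $h$, with the prescribed support, for which $D\le e^{j+1}$ and $D_v\le e^{j_v+1}$ for all $v$. It contains the section of $U$. Each of these determinants is a constant plus a positive semidefinite Hermitian form in $h$. So $\mathcal K$ is compact, convex and invariant under $h\mapsto e^{i\theta}h$. By \eqref{eq:rankone}, $|\Lambda|^2\le e^{j+1}$ on $\mathcal K$. Put
\[
\mathcal K'=\mathcal K\cap\{|\Lambda|^2\le e^{j+1-\omega}\}.
\]
If $\Lambda\ne0$, the density of $\Lambda(h)$ for $h$ uniform on $\mathcal K$ is log-concave and rotation invariant, hence nonincreasing in $|\Lambda|$. Thus $\operatorname{vol}(\mathcal K')\ge e^{-\omega}\operatorname{vol}(\mathcal K)$. This also holds if $\Lambda=0$. On $\mathcal K'$, \eqref{eq:rankone} gives
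\[
D\le(e^2+e)e^{j-\omega}\le e^{j-\omega+3}\le e^K .
\]
Let $U'$ be the union of the sets $\mathcal K'$ as $H'$ varies. Then \eqref{eq:compare} applies with $a=\omega$ and $b=(1-nr)\omega-3$. Since $\lambda(1-nr)>1$, the claim follows.

\emph{Step 2: for each relay line $v$, the number $m=j-j_v$ is at most $O(\ln K)$.}

Suppose $m\ge2$. Let $U'$ be the image of $U$ under multiplication of line $v$ by $e^{-m/2}$. Its volume is at least $e^{-\Delta_\Omega m}\operatorname{vol}(U)$. The map leaves $D_v$ unchanged. By the Cauchy--Binet formula, it replaces $D$ by
\[
D_v+e^{-m}(D-D_v)\le e^{j-m+2}\le e^K .
\]
For $u\ne v$ it replaces $D_u$ by $D_{uv}+e^{-m}(D_u-D_{uv})$, which is at most $K^{O(1)}e^{j_u-m}$ by Step 1. So \eqref{eq:compare} applies with $a=\Delta_\Omega m$ and $b=(1-r)m-O(\ln K)$. Since $\lambda(1-r)>\Delta_\Omega$, the claim follows.

\emph{Step 3.} By Step 2, $\Phi\ge D/K^{O(1)}$ on $U$. Hence
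\[
J(K)\le K^{O(1)}\int_U\Phi^{-\lambda}\,dH\le K^{O(1)}\int D^{-\lambda}\,dH .
\]
The last integral is finite because $\lambda>\sigma_\Omega$. This proves \eqref{eq:J}. \hfill$\square$

\end{document}
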